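\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GO}{\mathrm{GO}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ol}{\overline}

\title{A short proof of the bound on $d(G)\log|G|$ for finite irreducible
linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holt and Tracey showed that an irreducible subgroup $G$ of $\GL(n,q)$
satisfies $d(G)\log|G|\le Dn^2\log q$ with $D\simeq4.39$, and with the
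optimal value $D=2$ if $G$ is weakly quasiprimitive. We give a shorter proof,
which also lowers the general constant to $4$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Throughout, groups are finite, logarithms have base $2$, and $d(G)$ is the
least number of elements that generate $G$. A linear group is \emph{weakly
quasiprimitive} if each of its characteristic subgroups is homogeneous.
By Clifford's theorem, primitive irreducible groups have this property.

One can list the automorphisms of $G$ by trying all $|G|^{d(G)}$ images of a
smallest generating set, and this explains the interest of the product
$d(G)\log|G|$. For transitive groups of degree $n$, Tracey \cite{Tracey18}
showed that the product is $O(n^2/\sqrt{\log n})$. For linear groups, Holt and
Tracey \cite[Theorem 1.1]{HT} proved the following theorem, with a constant
$D\simeq 4.39$ in place of the $4$ in Part 2.

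\begin{theorem}\label{thm:main}
For irreducible subgroups $G$ of $\GL(n,q)$, the following hold.
\begin{enumerate}[\upshape 1.]
\item $d(G)\log|G|=O(n^2\log q)$.
\item In fact $d(G)\log|G|\le4n^2\log q$.
\item If $G$ is weakly quasiprimitive then $d(G)\log|G|\le2n^2\log q$, and
the constant $2$ cannot be lowered.
\end{enumerate}
\end{theorem}

Our proof rests on two observations. The first, in
Section~\ref{sec:primitive}, is that a weakly quasiprimitive group has order
at most $q^{2n}$ unless it has one component of large degree. In the former
case a linear bound on $d(G)$ is all that is needed, and in the latter the
centralizer of the component has small degree. The second, in
Section~\ref{sec:general}, is that a subgroup of a wreath product has few
generators as soon as one element of its top group has few cycles.
These give Part 1. Section~\ref{sec:constants} contains the two further checks
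on which the constants depend.

This route avoids the bounds on composition length in \cite[Section 4]{HT},
the results on induced modules and on generation of transitive groups that
\cite{HT} takes from \cite{Tracey18} and later work, and all of the machine
computations in \cite{HT}. No result of \cite{HT} is assumed. The results that
we do quote are stated where they are needed, and several of them depend on
the classification of finite simple groups.

A number of ideas are taken from earlier work. From \cite{HT} we keep the
reduction to a primitive block, and the separate treatment of the base group
and the top group. Lemma~\ref{lem:structure} is a version of the description
of weakly quasiprimitive groups in \cite{LMM,HRD,HT}, and
Lemma~\ref{lem:nearly} is a variant of \cite[Lemma 5.1]{HT}, drawing on the
same sources. The use of an alternating layer of the top group to reduce the
number of generators is due to Tracey \cite[Lemma 2.3]{Tracey16}.
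Lemma~\ref{lem:cycles} replaces his module theory by a leading term argument,
of the kind familiar from Hilbert's basis theorem and applied to induced
modules in \cite{BKR}.

\section{The primitive case}\label{sec:primitive}

The aim of this section is Proposition~\ref{prop:primitive}. We first record
three known bounds. The second is needed only for Part 3 of
Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:known}\leavevmode
\begin{enumerate}[\upshape(i)]
\item {\upshape\cite{KR}, \cite[Theorem 1.2]{HRD}} If $G\le\GL(n,q)$ is
completely reducible then $d(G)\le3n/2$, and $d(G)\le n$ when $q\le3$.
\item {\upshape\cite[Theorem 1.2]{HRD}} If $G\le\GL(n,q)$ is weakly
quasiprimitive, with scalar subgroup $Z$, then $d(G/Z)\le2\log n$.
\item {\upshape\cite{DVL}} If $G$ is almost simple with socle $S$, then
$d(G)=\max(2,d(G/S))\le3$.
\end{enumerate}
\end{lemma}

The next lemma is a standard consequence of Gasch\"utz's lemma
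\cite{Gaschutz}. This says that if $k\ge d(G)$, then any $k$ elements that
generate $G$ modulo a normal subgroup $N$ can be multiplied by elements of $N$
so as to generate $G$.

\begin{lemma}\label{lem:central}
Let $Z$ be a cyclic central subgroup of $G$, and put $\ol G=G/Z$. Then
$d(G)\le\max\bigl(d(\ol G),\,d(\ol G/\ol G{}')+1\bigr)$.
\end{lemma}
\begin{proof}
Call the right hand side $k$, and choose $k$ elements that generate $G$ modulo
$G'$. After multiplying them by elements of $G'$, we may assume that they also
generate $G$ modulo $Z$. The subgroup $M$ that they generate satisfies $MZ=G$,
so $M'=G'$, and hence $M=MG'=G$.
\end{proof}

\begin{lemma}\label{lem:extra}
Let $Q=q^e$, and let $X\le\GL(h,Q)$ be an $r$-group that is the product of an
extraspecial group of order $r^{1+2m}$ and a group $Z(X)$ of scalars. Let $W$
be the group induced on $X$ by a subgroup of $N_{\GL(h,Q)}(X)$ containing $X$.
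Then $W$ has shape $r^{2m}.S$, with $S\le\Sp(2m,r)$ acting naturally, and
$e|W|\le Q^{2r^m-1}$.
\end{lemma}
\begin{proof}
The group $W$ centralizes $Z(X)$, so it preserves the commutator form on
$X/Z(X)$. The automorphisms that are trivial on both $Z(X)$ and $X/Z(X)$ are
inner. This gives the shape of $W$, and $|W|\le r^{2m^2+3m}$. Note that $r$
divides $Q-1$.

Suppose that $Q\ge4$. As $2e\le Q$, it is enough that
$r^{2m^2+3m}\le2Q^{2r^m-2}$. For odd $r$ this follows from
$2m^2+3m\le2r^m-2$, unless $r^m=3$, when it reads $243\le2Q^4$. For $r=2$ it
holds for every $m$ because $Q\ge5$.

If $Q=3$ then $e=1$ and $r=2$, and $2^{2m^2+3m}\le3^{2^{m+1}-1}$ for $m\ge4$.
Also $|Z(X)|=2$, so squaring defines a quadratic form and
$S\le\GO^\pm(2m,2)$. For $m=1,2,3$ this gives $|W|\le24$, $1920$, $3317760$,
and these are less than $3^3$, $3^7$, $3^{15}$.
\end{proof}

\begin{lemma}\label{lem:structure}
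Let $G\le\GL(n,q)$ be irreducible and weakly quasiprimitive. Then there are a
factorization $n=eh$, a field $E$ of matrices of order $Q=q^e$, and normal
subgroups $A\le L\le K$ of $G$, with the following properties.
\begin{enumerate}[\upshape 1.]
\item $K=C_G(E)\le\GL(h,E)$, and $G/K$ is cyclic of order dividing $e$.
Subnormal subgroups of $K$ are completely reducible over $E$.
\item $C_K(L)=A=K\cap E^\times$, and $L$ is a central product of $A$ and
subgroups $X_1,\dots,X_k$ $(k\ge0)$ that are permuted by $G$. Each $X_i$ is
either quasisimple or an $r$-group as in Lemma~\ref{lem:extra}, and no prime
$r$ occurs twice.
\item The $E$-span of $X_i$ is isomorphic to $M_{f_i}(E)$ with $f_i\ge2$, and
$f_1\cdots f_k$ divides $h$. The group $N_K(X_i)/C_K(X_i)$ embeds in
$\PGL(f_i,Q)$. If $X_i$ is as in Lemma~\ref{lem:extra} then $f_i=r^m$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A$ be maximal among the abelian characteristic subgroups of $G$, and let
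$L$ be the generalized Fitting subgroup of $C_G(A)$. Then $L$ is
characteristic in $G$. By the choice of $A$, every abelian characteristic
subgroup of $L$ lies in $A$, and so $A=Z(L)$. Since $L$ is homogeneous, its
span $\F_q[L]$ is a simple algebra. Let $E$ be the centre of this algebra, and
put $K=C_G(E)$. Then $G/K$ embeds in $\mathrm{Gal}(E/\F_q)$. If $N$ is
subnormal in $K$, then $\F_q[N]$ is semisimple by Clifford's theorem, and hence
so is $E[N]$, a quotient of $E\otimes_{\F_q}\F_q[N]$. This proves Part 1.

As $A\subseteq E$, we have $K\le C_G(A)$, and therefore $C_K(L)=Z(L)=A$. Let
the $X_i$ be the components of $L$ together with its nonabelian subgroups
$O_r(L)$. The abelian characteristic subgroups of $O_r(L)$ are cyclic and
central, so by a theorem of P.~Hall (see \cite[Lemma 1.7]{LMM}) it is the
product of its centre and an extraspecial group. This proves Part 2.

The centre of the semisimple algebra $E[X_i]$ commutes with $L$, so it is $E$,
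and $E[X_i]\cong M_{f_i}(E)$. These algebras commute with each other, so they
generate a copy of $M_{f_1\cdots f_k}(E)$ in $M_h(E)$, and $f_1\cdots f_k$
divides $h$. The embedding in $\PGL(f_i,Q)$ comes from the Skolem--Noether
theorem. Finally, a faithful absolutely irreducible representation of an
extraspecial group of order $r^{1+2m}$ has degree $r^m$.
\end{proof}

We number the $X_i$ so that $f_1\ge\dots\ge f_k$, and we say that $X_1$ is
\emph{dominant} if $f_1^2>h$. The subgroup of $K$ that normalizes every $X_i$
has index at most $k!$, and modulo $A$ it embeds in $\prod_i\PGL(f_i,Q)$. So
\begin{equation}\label{eq:order}
|G|\le e\,k!\,Q\prod_{i=1}^kQ^{f_i^2-1}.
\end{equation}

\begin{proposition}\label{prop:primitive}
Let $G\le\GL(n,q)$ be irreducible and weakly quasiprimitive. Then one of the
following holds:
\begin{enumerate}[\upshape(a)]
\item $|G|\le q^{2n}$; or
\item $d(N)\log|G|\le2n^2\log q$ for every subnormal subgroup $N$ of $G$.
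\end{enumerate}
More precisely, {\upshape(b)} holds if $X_1$ is dominant and quasisimple, and
{\upshape(a)} holds otherwise.
\end{proposition}
\begin{proof}
Note that $q^{2n}=Q^{2h}$.

\emph{Case 1: there is no dominant factor.} If $k\le1$ then \eqref{eq:order}
gives $|G|\le eQ^h\le Q^{2h}$. So let $k\ge2$, and put
$\Delta=2h-\sum f_i^2$. Since $2e\le Q$, we get
\[
|G|\le\frac{k!}{2^{k-1}}\,Q^{2h-\Delta}
\]
from \eqref{eq:order}, and it is enough to show that $k!/2^{k-1}\le2^\Delta$.
We have $f_1^2\le h$, and $f_i^2\le f_1f_2\le h/2^{k-2}$ for $i\ge2$. When
$k=2$ this gives $\Delta\ge0$. When $k=3$ it gives $\Delta\ge1$, because we
cannot have both $f_1^2=h$ and $f_2^2=f_1f_2=h/2$. When $k\ge4$ it gives
$\Delta\ge h/4\ge2^{k-2}$. Each of these is sufficient.

\smallskip
In the other two cases $X:=X_1$ is dominant. Put $a=f_1$ and $b=h/a$, so that
$b<a$. Then $f_i<a$ for $i>1$, and so $X\unlhd G$. The centralizer of $E[X]$
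in $M_h(E)$ is isomorphic to $M_b(E)$, so $C:=C_K(X)$ embeds in $\GL(b,Q)$,
and its subnormal subgroups are completely reducible there.

\emph{Case 2: $X$ is an $r$-group.} By Lemma~\ref{lem:extra},
\[
|G|\le e\,|K:C|\,|C|\le Q^{2a-1+b^2}\le Q^{2ab},
\]
since $b^2-1\le2a(b-1)$.

\emph{Case 3: $X$ is quasisimple.} We claim that
\begin{equation}\label{eq:K}
d(N)\log|K|\le2h^2\log Q\quad\text{for all subnormal subgroups $N$ of $K$.}
\end{equation}
The group $K/C$ is almost simple, so $NC/C$ is trivial or almost simple. By
Lemma~\ref{lem:known},
\[
d(N)\le3+\lfloor3b/2\rfloor,\qquad\text{while}\qquad|K|\le Q^{a^2+b^2-1}.
\]
If $b\ge3$, then \eqref{eq:K} follows from $3+3b/2\le b^2$ and
$a^2+b^2\le2a^2$. If $b=2$, it follows from $6(a^2+3)\le8a^2$, as $a\ge3$.

If $b=1$ then $X$ is absolutely irreducible, $C=A$, and $d(N)\le4$. This
already gives \eqref{eq:K} with $4$ in place of $2$, which would suffice for
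Part 1 of Theorem~\ref{thm:main}. To get $2$ we use Lemma~\ref{lem:nearly}
below, by which either $|K|\le Q^{h^2/2}$ or $K/XA$ is cyclic. In the first
case we are done. In the second, $NA/A$ has cyclic abelianization, and is
$2$-generated by Lemma~\ref{lem:known}(iii). So $d(N)\le2$ by
Lemma~\ref{lem:central}, and again \eqref{eq:K} holds.

If $e=1$ then \eqref{eq:K} is (b). Suppose that $e\ge2$, let $N$ be subnormal
in $G$, and put $\delta=d(N\cap K)$. Then $d(N)\le\delta+1\le3h/2+1\le h^2$,
and so
\[
d(N)\log|G|\le\delta\log|K|+\log|K|+h^2\log e\le4h^2\log Q
=\frac4e\,n^2\log q.
\]
This proves (b).
\end{proof}

\section{The general case}\label{sec:general}

Here we prove Parts 1 and 2 of Theorem~\ref{thm:main}. Write $l(R)$ for the
greatest length of a chain of subgroups of $R$. Clearly $l(R)\le\log|R|$, and
$l(R)\le l(N)+l(R/N)$ for $N\unlhd R$. We quote three facts about permutation
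groups.

\begin{lemma}\label{lem:perm}
Let $P\le\Sym(m)$.
\begin{enumerate}[\upshape(i)]
\item {\upshape\cite{CST}} We have $d(P)\le m$ and $l(P)\le3(m-1)/2$.
\item {\upshape\cite[Corollary 1.4]{Maroti}} If $P$ is primitive and does not
contain $\Alt(m)$, then $|P|\le3^{m-1}$.
\end{enumerate}
\end{lemma}

In what follows, fixed points count as cycles.

\begin{lemma}\label{lem:cycles}
Let $G\le R\wr\Sym(w)$, and let $P$ be the image of $G$ in $\Sym(w)$. If some
element of $P$ has $c$ cycles, then $d(G)\le d(P)+c\,l(R)$.
\end{lemma}
\begin{proof}
Let $B=G\cap R^w$, and let $G_0$ be generated by lifts of $d(P)$ generators of
$P$. Then $G=G_0B$, and some $x\in G_0$ induces a permutation with $c$ cycles.
Number the coordinates so that each cycle is an interval, and so that $x$ maps
$j+1$ to $j$ whenever these lie in the same cycle. Let $B_j$ be the group of
elements of $B$ whose first $j-1$ coordinates are trivial, and let
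$H_j\le R$ be its projection onto coordinate $j$. Thus
$H_j\cong B_j/B_{j+1}$, where $B_{w+1}=1$.

We adjoin elements to $G_0$ so as to capture $B_w,B_{w-1},\dots,B_1=B$ in
turn. Suppose that the group $G_1$ generated so far contains $B_{j+1}$, and
let $H^*$ be the projection of $G_1\cap B_j$ onto coordinate $j$. Adjoining an
element of $B_j\setminus G_1$ enlarges $H^*$, so at most $l(H_j)-l(H^*)$ new
elements are needed to capture $B_j$. If $j$ and $j+1$ lie in the same cycle,
then $(B_{j+1})^x\le G_1\cap B_j$, and so $H^*$ contains an $R$-conjugate of
$H_{j+1}$. In that case at most $l(H_j)-l(H_{j+1})$ new elements are needed.
Along each cycle these bounds telescope, and their sum is at most $l(R)$.
\end{proof}

The order estimate in the next lemma is obtained as in
\cite[Proposition 1.9]{Tracey16}, except that we ignore layers with trivial
kernel. This is what guarantees an element with few cycles.

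\begin{lemma}\label{lem:top}
Let $T\le\Sym(t)$ be transitive. Then either $|T|\le3^t$, or there are
integers $m\ge5$ and $v\ge1$ such that $|T|\le(m!)^{t/(m-1)}$ and the
following holds. On some system of $mv$ blocks, $T$ induces a group $P$ that
has $d(P)\le3v$ and contains an element with at most $2v$ cycles.
\end{lemma}
\begin{proof}
Take a maximal chain $\Pi_0,\dots,\Pi_y$ of $T$-invariant partitions, with
$t=w_0>\dots>w_y=1$ parts. The stabilizer of a part of $\Pi_i$ induces a
primitive group $T_i$, of degree $m_i=w_{i-1}/w_i$, on the parts of
$\Pi_{i-1}$ inside it. Let $N_i$ be the kernel of the map
$T^{\Pi_{i-1}}\to T^{\Pi_i}$. Then $N_i$ embeds in $T_i^{w_i}$, and
$|T|=\prod|N_i|$.

Consider the indices $i$ with $N_i\ne1$, $m_i\ge5$ and $T_i\ge\Alt(m_i)$. If
there are none, put $\gamma=3$. Otherwise let $m$ be the largest $m_i$ among
them, and put $\gamma=(m!)^{1/(m-1)}>3$. The function $(j!)^{1/(j-1)}$ is
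increasing, and is less than $3$ for $j\le4$. So Lemma~\ref{lem:perm}(ii)
gives $|N_i|\le\gamma^{(m_i-1)w_i}=\gamma^{w_{i-1}-w_i}$ for every $i$, and
hence $|T|\le\gamma^{t-1}$.

Now let $i$ be one of these indices with $m_i=m$, and put $v=w_i$ and
$P=T^{\Pi_{i-1}}$. Each of the $v$ projections of $N_i$ is a nontrivial normal
subgroup of $T_i$, so it is $\Alt(m)$ or $\Sym(m)$. Thus $N_i$ has a normal
series of length $v$ with factors $1$, $\Alt(m)$ or $\Sym(m)$, and
$d(P)\le2v+d(T^{\Pi_i})\le3v$.

Moreover $N_i'$ is a subdirect subgroup of $\Alt(m)^v$, and is therefore a
direct product of full diagonal subgroups with disjoint supports. The group
$\Alt(m)$ contains an $m$-cycle or an $(m-1)$-cycle, and its automorphisms
preserve this cycle type (for $m=6$ these are the elements of order $5$). So
some element of $N_i'$ has this type in all $v$ coordinates.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, Parts 1 and 2]
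Choose a system of imprimitivity for $G$ with as many blocks as possible, say
$t\ge1$ blocks of dimension $s=n/t$. The stabilizer of a block induces a
primitive irreducible group $H\le\GL(s,q)$ on it, and $G\le H\wr T$, where $T$
is the transitive group induced on the blocks. Then
\[
d(G)\log|G|\le t\,d(G)\log|H|+d(G)\log|T|.
\]
The result follows by adding the two estimates
\begin{align}
t\,d(G)\log|H|&\le
\begin{cases}\frac32n^2\log q&\text{if }s=1,\\
3n^2\log q&\text{if }s\ge2,\end{cases}\label{eq:base}\\
d(G)\log|T|&\le
\begin{cases}2n^2\log q&\text{if }s=1,\\
n^2\log q&\text{if }s\ge2.\end{cases}\label{eq:top}
\end{align}

If $s=1$, or if $|H|\le q^{2s}$, then \eqref{eq:base} is immediate from
$d(G)\le3n/2$. Otherwise $H$ satisfies Proposition~\ref{prop:primitive}(b).
Filter $B=G\cap H^t$ by coordinates, as in the proof of
Lemma~\ref{lem:cycles}. Each $B_j$ is normal in $B$, which is normal in the
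stabilizer of block $j$, so the factors $H_j$ are subnormal in $H$. Since
$d(G)\le d(T)+\sum d(H_j)$ and $d(T)\le t$, we get
\[
t\,d(G)\log|H|\le t^2\log|H|+t\sum_{j=1}^td(H_j)\log|H|\le3s^2t^2\log q.
\]
This proves \eqref{eq:base}.

For \eqref{eq:top} we apply Lemma~\ref{lem:top}. By Lemma~\ref{lem:known}(i),
$d(G)\le n\log q$ for every $q$. So if $|T|\le3^t$ then
$d(G)\log|T|\le(\log3)\,n^2(\log q)/s$, which is enough. Otherwise let $m$,
$v$ and $P$ be as in Lemma~\ref{lem:top}, and put $u=t/(mv)$. Then
$G\le R\wr P$, with $R=H\wr\Sym(u)$, and $l(R)\le u\log|H|+3(u-1)/2$. By
Lemma~\ref{lem:cycles},
\[
d(G)\le3v+2v\,l(R)\le\frac tm\,(2\log|H|+3).
\]
The function $\log(m!)/(m(m-1))$ is decreasing, and is less than $0.35$ at
$m=5$. As $|H|\le q^{s^2}$, we conclude that
\[
d(G)\log|T|\le0.35\,t^2(2\log|H|+3)\le0.35\,(2+3/s^2)\,n^2\log q,
\]
and \eqref{eq:top} follows.
\end{proof}

\section{The constants}\label{sec:constants}

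Two things remain: the lemma used in Case 3 of
Proposition~\ref{prop:primitive}, and Part 3 of Theorem~\ref{thm:main}.

\subsection{Normalizers of quasisimple groups}

\begin{lemma}\label{lem:nearly}
Let $X\le\GL(n,q)$ be quasisimple and absolutely irreducible, with normalizer
$Y$, and let $Z=Z(\GL(n,q))$. Then $Y/XZ$ is cyclic or
$|Y/Z|\le q^{n^2/2-1}$. If $n=2$ then $|Y/XZ|\le2$.
\end{lemma}
\begin{proof}
By the Skolem--Noether theorem, $Y/Z$ does not change when $X$ is written over
a subfield. So we may assume that $X$ cannot be written over a proper
subfield.

For $n\le3$ the possibilities for $X$ are classical (see \cite{BHR}). Either
$X$ is $\SL(n,q)$, $\SU(3,q^{1/2})$ or $\Omega(3,q)$, and $Y/XZ$ is a cyclic
group of diagonal automorphisms of order at most $n$; or $X/Z(X)$ is
$\Alt(5)$, $\PSL(2,7)$ or $\Alt(7)$, with outer automorphism group of order
$2$; or $n=3$ and $X=3.\Alt(6)$, of whose four outer automorphism classes only
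two centralize $Z(X)$. The lemma holds in each case, so let $n\ge4$.

A form fixed by $X$ is unique up to scalars, so $Y$ consists of similarities
of it. If $X$ fixes a nondegenerate quadratic form, then
$|Y/Z|\le2q^{n(n-1)/2}\le q^{n^2/2-1}$. Otherwise let $\Omega$ be
$\Sp(n,q)'$, $\SU(n,q^{1/2})$ or $\SL(n,q)$, according as $X$ fixes a
symplectic form, a unitary form, or neither. If $X=\Omega$ then $Y/XZ$ is
cyclic. If not, let $M$ be a maximal subgroup of $\Omega Y/Z$ containing
$Y/Z$. By Aschbacher's theorem \cite{Aschbacher}, $M$ belongs to one of the
geometric classes $\cC_1,\dots,\cC_8$ or to the class $\cS$.

Since $X$ is perfect and absolutely irreducible, our choice of $q$ and
$\Omega$ rules out $\cC_1$, $\cC_3$, $\cC_5$ and $\cC_8$. In $\cC_2$, the
perfect group $X$ is transitive on the $t$ blocks, so $5\le t\le n$ and
$|M|\le q^{n^2/t-1}\,t!$, where $t!\le2^{t^2/2-t}$. In $\cC_4$ we have
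$|M|\le q^{n^2/4+2}$. In $\cC_6$ we have $|M|\le q^{2n-1}$ by
Lemma~\ref{lem:extra}. In $\cC_7$ we have $n=a^t$ with $a,t\ge2$, and
$|M|\le q^{t(a^2-1)}\,t!\le q^{2n-1}$. All of these bounds are at most
$q^{n^2/2-1}$.

Finally let $M\in\cS$. Liebeck \cite[Theorem 4.1]{Liebeck} proved that
$|M|\le\max(q^{3n},(n+2)!)$, and this is at most $q^{n^2/2-1}$ when $n\ge7$.
For $n=4,5,6$ the groups $M$ are tabulated in \cite[Chapter 8]{BHR} (see also
\cite[Tables 1 and 2]{BW}, where the large ones are collected). The only one
of order greater than $q^{n^2/2-1}$ is $\Alt(7)<\GL(4,2)$. Every quasisimple
subgroup of $\Alt(7)$ has index at most $2$ in its normalizer, so $Y/XZ$ is
cyclic in that case.
\end{proof}

\subsection{The proof of Part 3 of Theorem~\ref{thm:main}}

For $n\ge2$ the group $\GL(n,q)$ is primitive and not cyclic, and its order is
at least $q^{n^2-n}$. Letting $n$ grow, we see that the constant $2$ cannot be
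lowered.

Now let $G$ be irreducible and weakly quasiprimitive, and use the notation of
Lemma~\ref{lem:structure}. By Proposition~\ref{prop:primitive}, we may assume
that $G$ has no dominant quasisimple factor, that $|G|\le q^{2n}$, and hence
that $d(G)>n$. Then $q\ge4$ by Lemma~\ref{lem:known}(i).

Let $\ol G$ be the quotient of $G$ by its scalar subgroup. By
Lemma~\ref{lem:known}(ii), $d(\ol G)\le\lfloor2\log n\rfloor\le n$. So
Lemma~\ref{lem:central} forces
\[
d(G)=n+1\qquad\text{and}\qquad d(\ol G/\ol G{}')=n\le2\log n.
\]
In particular $2\le n\le4$, and it is enough to prove that
$|G|\le q^{2n^2/(n+1)}$. Since $G$ is not metacyclic, we have $k\ge1$. So
either $f_1=n$, or $n=4$ and $f_1=2$.

Suppose that $f_1=n$. Then $e=k=1$ and $X_1$ is dominant, so it is an
$r$-group, and $\ol G$ has shape $r^{2m}.S$ with $r^m=n$. If $S=\Sp(2m,r)$
then $\ol G/\ol G{}'$ is cyclic, which is not so. Hence $S$ has index at least
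$2$, and for $n=2,3,4$ we have, respectively,
\[
|\ol G|\le12<5^{5/3},\qquad|\ol G|\le108<4^{7/2},\qquad
|\ol G|\le5760<5^{27/5}.
\]
When $n$ is even, $q$ is odd and so $q\ge5$. In all three cases, then,
$|G|\le q\,|\ol G|\le q^{2n^2/(n+1)}$.

Suppose that $n=4$ and $f_1=2$. If $e=k=1$ then $|G|\le q^4$. If $e=2$ then
$X_1$ is dominant, so it is a $2$-group and $|G|\le48q^2$. If $k=2$ and one of
the $X_i$ is a $2$-group, then the other is quasisimple and $|G|\le24q^4$.
Each of these bounds is less than $q^{32/5}$, as $q\ge4$. The only other
possibility is that $k=2$ and both $X_i$ are quasisimple. Then $|G:L|\le8$ by
Lemma~\ref{lem:nearly}, and the image of $L$ in $\ol G$ is perfect. This gives
$d(\ol G/\ol G{}')\le3$, a contradiction. \qed

\end{document}
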